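\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Canonical bundle formula and Hartogs extension of periods}
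\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Kim proved that the $L^2$ metric in Kawamata's canonical bundle formula is the product of the metric given by the discriminant divisor and a semipositive metric with zero Lelong numbers. We give a short proof. The fiber integral is a constant hermitian form evaluated on a holomorphic vector of periods, so Hartogs' theorem reduces the main estimate to codimension one, where it follows from the definition of the discriminant. We use no semistable reduction, positivity theorem for singular metrics or asymptotic Hodge theory. The horizontal divisor need not be effective.
\end{abstract}

\maketitle

\section{Introduction}

Kodaira's formula for the canonical bundle of an elliptic surface was extended by Kawamata \cite{Ka98} (cf.\ \cite{Am04}, \cite{Ko07}) to log Calabi--Yau fibrations of any dimension. One starts from a projective fibration $f:X\to Y$ of complex manifolds, together with simple normal crossing (snc) divisors $R$ on $X$ and $B$ on $Y$ as in Definition~\ref{snc}. The formula reads
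\[
K_X+R\sim_{\QQ} f^*(K_Y+B_R+J).
\]
The discriminant $B_R$ is defined by log canonical thresholds over the general points of $B$, and the remaining term $J$ is called the moduli part.

D.~Kim \cite{K19} showed that $B_R$ governs the singularities of fiber integrals at \emph{all} points of $Y$. The difficulty lies in codimension at least two. There the fibers may jump in dimension, $f$ has no simple local form, and the definition of $B_R$ gives no information. In this paper we prove the theorem without estimating anything on the fibers over these points.

\subsection{Statements of the main results}\hfill

Put $L=\OO(R)$ and $M=\OO(B_R)+J$, so that $K_X+L=f^*(K_Y+M)$. Let $m=\dim Y$ and $n=\dim X-m$, and let $R_h$ be the horizontal part of $R$.

\begin{theorem}\label{main}
Suppose that $f:(X,R)\to(Y,B)$ satisfies Kawamata's condition.
\begin{itemize}
\item Let $\lambda$ be a singular hermitian metric of $L$ given by $R$, and $\mu$ the $L^2$ metric that it induces on $M$.
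\item Let $\eta$ be a singular hermitian metric of $\OO(B_R)$ given by $B_R$.
\end{itemize}
Then $\mu=\eta+\psi$, where the singular hermitian metric $\psi$ of $J$ has semipositive curvature current and all its Lelong numbers on $Y$ are zero.
\end{theorem}

This is \cite[Thm.~1.1]{K19} without the assumption $R_h\ge0$. By \cite{D92} it implies that $J$ is nef when $Y$ is compact. In terms of volume forms it says the following.

\begin{theorem}\label{fi}
Let $f$ be as in Theorem~\ref{main}, and let $\alpha$ be a singular volume form on $X$ with poles along $R$. Then near each point of $Y$, in coordinates adapted to $B$,
\begin{equation}\label{theta}
f_*\alpha=G(w)\Big(\prod_{j=1}^m\abs{w_j}^{-2c_j}\Big)e^{-\psi(w)}\abs{dw_1\wedge\dots\wedge dw_m}^2 .
\end{equation}
Here $B_R=\sum c_j\divisor(w_j)$, the function $\psi$ is plurisubharmonic with zero Lelong numbers, and $G$ lies between two positive constants.
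\end{theorem}

For $R_h\ge0$ this is \cite[Thm.~1.2]{K19}. For general $R_h$ it improves the upper bound in part (2) of that theorem to a two-sided bound. Part (1) of that theorem concerns volume forms with poles along $R+\lceil -R_h\rceil$. We show in Section~6 that, as an estimate near the singular fibers, it can fail when $R_h$ is not effective.

\subsection{Outline of the proof of Theorems~\ref{main}, \ref{fi}}\hfill

$\bullet$ \textbf{Periods.} Using a cyclic cover of $X$, we write $e^{-\psi}$ locally as a constant multiple of $Q(p,p)$. Here $p$ is a multivalued holomorphic vector of periods and $Q$ is the intersection form. Although $Q$ is indefinite, it is constant, so an upper bound for $p$ gives one for $e^{-\psi}$.

$\bullet$ \textbf{Hartogs extension.} Removing the monodromy turns $p$ into a single-valued function $h$. The definition of $B_R$ gives an $L^1$ estimate which makes $h$ holomorphic in codimension one. Hence $h$ is holomorphic everywhere, and $e^{-\psi}$ has at most logarithmic growth.

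$\bullet$ \textbf{Semipositivity.} Outside $B$ this follows from the Hodge--Riemann relations. To extend $\psi$ across a general point of $B$, it suffices to integrate over one chart of $X$.

\subsection{Comparison with earlier proofs}\hfill

We know of three earlier approaches to statements of this kind.
\begin{enumerate}
\item Kim \cite{K19} compares $\mu$ with $B_R$ along every divisorial valuation. This uses the positivity theorem of \cite{PT18}, Demailly approximation and Siu decomposition. It also uses the compatibility of $J$ with birational base change, which comes from the Hodge theoretic description of $J$.
\item Takayama \cite{T22} estimates fiber integrals on weakly semistable models. Related results are due to Gongyo--Takayama \cite{GT24}, Hacon--P\u aun \cite{HP24} and Fujino--Takayama \cite{FT26}. These allow semipositive twists, which we do not treat.
\item One can identify $J$, after a base change making the monodromy unipotent, with the canonical extension of a Hodge bundle \cite{Ka98}, \cite{Ko07}. One then applies the theorem of Fujino--Fujisawa \cite{FF17}, which rests on the norm estimates of \cite{CKS86}. See \cite{Br17} and \cite[\S2]{P26} for other treatments of the Hodge metric at the boundary.
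\end{enumerate}

Our argument is closest to (3). However, the base is never changed, $J$ is never identified with a canonical extension, and we need neither the monodromy theorem nor any estimate for degenerating Hodge structures. Apart from basic complex analysis and topology, the inputs are resolution of singularities and two textbook facts about smooth projective families, (H1) and (H2) below.

The individual devices are classical. The cyclic cover and its eigenspace are used as in \cite{Ka98}, \cite{Am04}, \cite{Ko07}. Proposition~\ref{psh} is Griffiths' curvature computation \cite{Gr70}, and the lower bound in Lemma~\ref{lower} goes back to Fujita \cite{F78}. Removing the monodromy is Deligne's construction \cite{De70}, and computing the norm of a top form by the flat pairing is familiar from \cite{Ka81}. Real oriented blow-ups were applied to semipositivity, on toroidal models, in \cite{Ka10}. Proposition~\ref{growth} reflects the known principle that logarithmic forms give sections of Deligne's extension. Our contribution is its direct proof from a hypothesis in codimension one, and the observation that it suffices for Theorem~\ref{main}.

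Section~2 fixes notation. Section~3 contains the two results on periods, and Section~4 constructs the family to which they apply. The theorems are proved in Section~5, and the example is given in Section~6.

\section{Singular metrics and singular volume forms}

We follow the \textbf{conventions} of \cite{K19}.
\begin{itemize}
\item Line bundles and metrics are written additively, and a metric $e^{-\varphi}$ is denoted by its local weight $\varphi$. A meromorphic section $s$ of $kL$ defines the metric $\frac1k\log\abs{s}^2$ of $L$, which is said to be \emph{given by} $\frac1k\divisor(s)$.
\item In coordinates $z$, we write $dz$ for the wedge product of the $dz_l$ and $\abs{dz}^2$ for Lebesgue measure. If $\Omega=a\,(dz)^{\otimes k}$, then $\abs{\Omega}^{2/k}=\abs{a}^{2/k}\abs{dz}^2$.
\item A singular volume form has \emph{poles along} an snc divisor $\sum a_l\divisor(z_l)$ if it is locally $\prod\abs{z_l}^{-2a_l}\abs{dz}^2$ times a positive continuous function. Fiberwise integration is denoted by $f_*$.
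\end{itemize}
As usual, weights or volume forms that agree almost everywhere are identified. The letter $C$ denotes positive constants.

A plurisubharmonic (psh) function defined outside a nowhere dense closed analytic set has a unique psh extension if it is locally bounded above near that set, or if the set has codimension at least two \cite{GR56}. The Lelong number of a psh function $\psi$ at $0$ is $\liminf_{w\to0}\psi(w)/\log\abs{w}^2\ge 0$.

\section{$L^2$ norms and periods}

\subsection{The period vector}\hfill

Let $U\subset\CC^m$ be the unit polydisc, and put
\[
H_j=\{w_j=0\},\quad H=\sum_{j=1}^m H_j,\quad U^*=U\setminus H,\quad \rho=\abs{w_1\cdots w_m},\quad \frac{dw}{w}=\bigwedge_{j=1}^m\frac{dw_j}{w_j}.
\]
In this section we are given the following data.
\begin{itemize}
\item A surjective projective morphism $g:Z\to U$ from a possibly disconnected complex manifold of dimension $n+m$. We assume that $g$ is a submersion over $U^*$ and that $D=g^{-1}(H)$ is an snc divisor.
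\item A holomorphic $(n+m)$-form $\omega$ on $Z^*=Z\setminus D$.
\end{itemize}
The relation $\omega=\sigma\wedge g^*(dw/w)$ defines a holomorphic $n$-form $\sigma_w$ on each fiber $Z_w$, $w\in U^*$. We study the function
\[
I(w)=\int_{Z_w}\abs{\sigma_w}^2,\qquad\text{for which}\qquad g_*\abs{\omega}^2=I\,\abs{dw/w}^2 .
\]

Let $\wt U=\{t\in\CC^m:\re t_j<0\text{ for all }j\}$ be the universal cover of $U^*$, with $w_j=e^{t_j}$. Put $\wt Z=Z^*\times_{U^*}\wt U$. By Ehresmann's theorem, restriction identifies $V=H^n(\wt Z,\CC)$ with $H^n(Z_t,\CC)$ for every fiber $Z_t$ of $\wt Z\to\wt U$. The hermitian form
\[
Q(a,b)=2^{-n}i^{n^2}\int_{Z_t}a\wedge\bar b
\]
on $V$ is independent of $t$, and it is nondegenerate by Poincar\'e duality. Let $p(t)\in V$ be the class of $\sigma_w$ on $Z_t$. Then
\begin{equation}\label{IQ}
I(w)=Q(p(t),p(t)).
\end{equation}
We use Griffiths transversality and the Hodge--Riemann relations in the following form \cite[\S10.2, \S6.3]{V02}.
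\begin{itemize}
\item[(H1)] The map $p:\wt U\to V$ is holomorphic, and its first derivatives at $t$ lie in $H^{n,0}(Z_t)\oplus H^{n-1,1}(Z_t)$.
\item[(H2)] These two summands are $Q$-orthogonal. If $q\in H^{n-1,1}(Z_t)$ and $\kappa\cup q=0$ for a K\"ahler class $\kappa$, then $Q(q,q)\le0$.
\end{itemize}

\subsection{Logarithmic growth}\hfill

The next statement is the key to the proof. It assumes nothing about the poles of $\omega$ over $S$.

\begin{proposition}\label{growth}
Let $S\subset U$ be a closed analytic set of codimension at least two. Suppose that over $U\setminus S$ the form $\omega$ has at most simple poles along $D$. Then there are constants $C$ and $N$ such that
\[
I(w)\le C\prod_{j=1}^m(-\log\abs{w_j})^N\qquad\text{for }0<\abs{w_1},\dots,\abs{w_m}\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
Fix a norm on $V$. For a compact set $K\subset U\setminus S$, let
\[
\Sigma_K=\{t\in\wt U:\ w\in K,\ \im t\in[0,2\pi]^m\}.
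\]

\emph{\textbf{Step 1}}. We claim that for every $\ep>0$,
\begin{equation}\label{L1}
\int_{\Sigma_K}\norm{p(t)}\,\rho^{\ep}\,\abs{dt}^2<\infty .
\end{equation}

Let $\widehat Z\to Z$ be the real oriented blow-up along $D$. In a chart where $D=\{z_1\cdots z_a=0\}$, it replaces $z_l$, for $l\le a$, by polar coordinates $(r_l,\theta_l)$ with $r_l\ge0$. Thus $\widehat Z$ is a manifold with corners, proper over $Z$, with interior $Z^*$. In such a chart $w_j$ is a unit times a monomial in $z_1,\dots,z_a$, so $w_j/\abs{w_j}$ extends smoothly to $\widehat Z$. Consider the covering space
\[
W=\{(x,\vartheta)\in\widehat Z\times\RR^m:\ e^{i\vartheta_j}=(w_j/\abs{w_j})(x)\text{ for all }j\}
\]
of $\widehat Z$. Its interior is $\wt Z$, via $t_j=\log\abs{w_j}+i\vartheta_j$. The part $\wt Z_K$ of $\wt Z$ lying over $\Sigma_K$ has compact closure in $W$, and this closure lies over $K$.

The inclusion of the interior into a manifold with corners is a smooth homotopy equivalence, as one sees by flowing along an inward pointing vector field. Hence every class in $V$ is represented by a closed $n$-form $\gamma$ that is smooth on $W$ up to the boundary. Since $\omega=\sigma\wedge dt$ on $\wt Z$, Fubini's theorem gives
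\begin{equation}\label{fubini}
\int_{\Sigma_K}\abs{Q(p(t),[\gamma])}\,\rho^\ep\,\abs{dt}^2\le C\int_{\wt Z_K}\rho^\ep\,\abs{\omega\wedge\bar\gamma\wedge d\bar t\,}.
\end{equation}
Near a point of the closure of $\wt Z_K$, use the coframe consisting of $dz_l/z_l$ for $l\le a$, $dz_l$ for $l>a$, and their conjugates. The forms $\omega$ and $dt_j=dw_j/w_j$ have bounded coefficients in this coframe. So does $\gamma$, because
\[
dr_l=r_l\re(dz_l/z_l),\qquad d\theta_l=\im(dz_l/z_l).
\]
Moreover $\rho\le C\abs{z_1\cdots z_a}$. The integrand on the right of \eqref{fubini} is therefore locally at most $C\abs{z_1\cdots z_a}^{\ep-2}\abs{dz}^2$, and the integral is finite by compactness. Letting $[\gamma]$ run through a basis of $V$ proves \eqref{L1}, since $Q$ is nondegenerate.

\smallskip
\emph{\textbf{Step 2}}. The deck transformations of $\wt Z$ induce commuting automorphisms $T_j$ of $V$ with $p(t+2\pi i e_j)=T_jp(t)$, where $e_j$ is the $j$-th unit vector. Write $T_j=\exp(2\pi iA_j)$, where $A_j$ is a polynomial in $T_j$ whose eigenvalues have real parts in $[0,1)$. The $A_j$ commute, so
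\[
h(w)=\exp\Big(-\sum_j t_jA_j\Big)p(t)
\]
is a single-valued holomorphic map $U^*\to V$. Choose $\ep>0$ such that all these real parts are less than $1-\ep$, and put $d=\dim V$. For $\re t_j<0$ and $0\le\im t_j\le2\pi$, the Jordan form of $A_j$ gives
\begin{equation}\label{jordan}
\norm{e^{-t_jA_j}}\le C\abs{w_j}^{\ep-1},\qquad \norm{e^{t_jA_j}}\le C(1-\log\abs{w_j})^{d}.
\end{equation}
Since $\abs{dw}^2=\rho^2\abs{dt}^2$, the first inequality and \eqref{L1} yield
\[
\int_{K}\frac{\norm{h}}{\rho}\,\abs{dw}^2\le C\int_{\Sigma_K}\norm{p}\,\rho^\ep\,\abs{dt}^2<\infty .
\]

Near a point of $H\setminus S$ that lies on only one $H_j$, expand $h=\sum_{l\in\ZZ}h_l(w')w_j^l$, where $w'$ denotes the other coordinates. The mean of $\norm{h}$ on the circle $\abs{w_j}=r$ is at least $\norm{h_l(w')}r^l$. For $l<0$ the integral $\int_0 r^l\,dr$ diverges, so $h_l=0$. Thus $h$ extends holomorphically outside a set of codimension at least two. By Hartogs' theorem it extends to all of $U$.

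In particular $h$ is bounded where all $\abs{w_j}\le\frac12$. By \eqref{IQ} and the second inequality in \eqref{jordan}, we have there
\[
I(w)\le C\,\Big\lVert\exp\Big(\sum_jt_jA_j\Big)h(w)\Big\rVert^2\le C\prod_j(1-\log\abs{w_j})^{2d}.\qedhere
\]
\end{proof}

\subsection{Curvature over the smooth locus}\hfill

\begin{proposition}\label{psh}
Suppose that $I>0$ on $U^*$ and that $\tau^*\omega=\zeta\omega$, where $\tau$ is an automorphism of $Z^*$ over $U^*$ and $\zeta\in\CC$. Suppose also that, for $w$ in a dense subset of $U^*$, the $\zeta$-eigenspace of $\tau^*$ in $H^{n,0}(Z_w)$ is spanned by $\sigma_w$. Then $-\log I$ is smooth and psh on $U^*$.
\end{proposition}

\begin{proof}
Smoothness follows from \eqref{IQ} and (H1), so it suffices to check the Levi form over the dense subset. Let $\kappa$ be the Chern class of a $g$-ample line bundle, and let $p'$ be the derivative of $p$ along a complex line in $\wt U$. The equations $\tau^*p=\zeta p$ and $\kappa\cup p=0$ are linear and independent of $t$, so $p'$ satisfies them too.

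Since $\tau^*$ preserves types, (H1) and the hypothesis give $p'=cp+q$ at the point considered, with $c\in\CC$, $q\in H^{n-1,1}(Z_t)$ and $\kappa\cup q=0$. By (H2), the Levi form of $\log I$ in this direction is
\[
\frac{Q(p',p')\,Q(p,p)-\abs{Q(p',p)}^2}{Q(p,p)^2}=\frac{Q(q,q)}{Q(p,p)}\le0.\qedhere
\]
\end{proof}

\section{The setting and the cyclic cover}

\subsection{Kawamata's condition and the $L^2$ metric}\hfill

Let $X$ and $Y$ be connected complex manifolds, and let $f:X\to Y$ be projective and surjective, with connected fibers. For a $\QQ$-divisor $R$ on $X$ write $R=R_h+R_v$, where $R_h$ collects the components that map onto $Y$.

\begin{definition}[\cite{Ka98}, \cite{Ko07}, \cite{K19}]\label{snc}
The map $f:(X,R)\to(Y,B)$ satisfies \textbf{Kawamata's condition} if:
\begin{itemize}
\item[(K1)] $B$ is a reduced snc divisor, and $\Supp R\cup f^{-1}(B)$ is an snc divisor;
\item[(K2)] over $Y\setminus B$, the map $f$ is a submersion, $R_v$ is zero and $R_h$ is relatively snc;
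\item[(K3)] the coefficients of $R_h$ are less than $1$, and $\rank f_*\OO_X(\lceil-R_h\rceil)=1$;
\item[(K4)] $K_X+L=f^*(K_Y+M)$ for a $\QQ$-line bundle $M$, where $L=\OO(R)$.
\end{itemize}
\end{definition}

The \textbf{discriminant} is $B_R=\sum c_PP$, where $1-c_P$ is the log canonical threshold of $f^*P$ with respect to $(X,R)$ over the general point of the prime divisor $P$. By (K2), $c_P=0$ unless $P\subset B$. By (K1), the definition amounts to
\begin{equation}\label{disc}
\max_{f(E)=P}\ \operatorname{coeff}_E\big(R+(1-c_P)f^*P\big)=1,
\end{equation}
where $E$ runs over prime divisors of $X$.

Fix any point of $Y$. Choose coordinates $w$ centered there and defined near the closed unit polydisc $\overline U$, such that $B\cap U$ is a union of some of the $H_j$. Write $B_R|_U=\sum_{j=1}^m c_jH_j$. Take $k\ge1$ sufficiently divisible, and write $\lambda=\frac1k\log\abs{s}^2$ with $\divisor(s)=kR$. We may assume that $kM$ has a frame $u$ near $\overline U$. By (K4),
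\[
\Omega_0=f^*\big((dw)^{\otimes k}\otimes u\big)/s
\]
is a meromorphic $k$-canonical form with divisor $-kR$. The weight of the \textbf{$L^2$ metric} $\mu$ in the frame $u$ is defined by
\begin{equation}\label{L2}
f_*\abs{\Omega_0}^{2/k}=e^{-\mu}\abs{dw}^2\qquad\text{on }U\setminus B .
\end{equation}
This is the definition of \cite[\S3]{K19}, written in a frame.

Trivialize $\OO(kB_R)$ so that $\eta=\sum c_j\log\abs{w_j}^2$. Put $\psi=\mu-\eta$, which is a metric of $J=M-\OO(B_R)$ over $Y\setminus B$. We absorb $B_R$ into the form by setting
\[
\Gamma=R+\sum_j(1-c_j)f^*H_j,\qquad \Omega=\Omega_0\prod_jw_j^{k(c_j-1)} .
\]
Then
\begin{equation}\label{norm}
\divisor\Omega=-k\Gamma,\qquad f_*\abs{\Omega}^{2/k}=e^{-\psi}\abs{dw/w}^2\quad\text{on }U^* .
\end{equation}

Let $S$ be the union of the singular locus of $H$ and the images of those components of $f^{-1}(H)$ that map onto no $H_j$. It is a closed analytic set of codimension at least two. Over $U\setminus S$, the divisor $\Gamma$ has snc support by (K1) and (K2). Its coefficients there are at most $1$ on the components of $f^{-1}(H)$ by \eqref{disc}, and less than $1$ on the others by (K3). Therefore
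\begin{equation}\label{int}
\rho^\ep\abs{\Omega}^{2/k}\text{ is locally integrable on }f^{-1}(U\setminus S)\text{ for every }\ep>0 .
\end{equation}

\subsection{The cyclic cover}\hfill

We use resolution of singularities in its functorial form \cite[3.44--3.45]{Ko07b}. Every reduced complex space has a resolution that is an isomorphism over the smooth locus, is projective over relatively compact open sets, and commutes with smooth morphisms. Also, the preimage of a hypersurface in a manifold can be made snc by blow-ups with centers lying over that hypersurface.

\begin{proposition}\label{cover}
There are $g:Z\to U$ and $\omega$ as in Section~3 which satisfy the hypotheses of Propositions~\ref{growth} and~\ref{psh}, and for which $I=ke^{-\psi}$.
\end{proposition}

\begin{proof}
We work over a neighborhood of $\overline U$ and then restrict to $U$. View $\Omega$ as a holomorphic section of $k(K_X+\lceil\Gamma\rceil)$. Let $X'$ be the reduced hypersurface $\xi^k=\Omega$ in the total space of $K_X+\lceil\Gamma\rceil$, and let $Z$ be its functorial resolution. The automorphism $\xi\mapsto\zeta\xi$, with $\zeta=e^{2\pi i/k}$, lifts to an automorphism $\tau$ of $Z$.

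By (K2), each point of $f^{-1}(U^*)$ has coordinates $(z_1,\dots,z_n,w)$ in which, for a suitable frame, $X'$ is given by $\xi^k=z_1^{b_1}\cdots z_n^{b_n}$. This equation does not involve $w$. By functoriality $Z$ is locally a product over $U^*$ as well, so $g:Z\to U$ is a submersion over $U^*$. After further blow-ups over $H$, we may assume that $g^{-1}(H)$ is snc. The morphism $g$ is projective.

Let $\pi:Z\to f^{-1}(U)$ be the projection, which is proper and generically of degree $k$. The tautological section $\xi$ defines a meromorphic top form $\omega$ on $Z$ with $\omega^{\otimes k}=\pi^*\Omega$, and $\tau^*\omega=\zeta\omega$ on $Z^*$. By \eqref{int} and change of variables, $\rho^\ep\abs{\omega}^2$ is locally integrable over $U\setminus S$ for every $\ep>0$. Hence $\omega$ is holomorphic on $Z^*$ and has at most simple poles over $H\setminus S$. By \eqref{norm}, $I=ke^{-\psi}>0$.

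It remains to determine the eigenspace. Let $w\in U^*$. The part of $Z_w$ over $X_w\setminus\Supp R$ is dense, by the local product structure. It is an unramified cover on whose fibers $\tau$ acts transitively, and $\sigma_w$ has no zeros on it. So a holomorphic $n$-form $\sigma'$ on $Z_w$ with $\tau^*\sigma'=\zeta\sigma'$ equals $(\pi^*v)\sigma_w$ for a holomorphic function $v$ on $X_w\setminus\Supp R$.

Write locally $R|_{X_w}=\sum a_l\divisor(z_l)$. As $\sigma'$ is square integrable, $\abs{v}^2\prod\abs{z_l}^{-2a_l}$ is locally integrable. Thus every exponent of $z_l$ in the Laurent series of $v$ is greater than $a_l-1$, that is, at least $\lfloor a_l\rfloor$. This means that $v\in H^0(X_w,\OO(\lceil-R_h\rceil)|_{X_w})$. By (K3) and generic base change, this space consists of the constants for $w$ in a dense open set.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
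We keep the notation of Section~4. By Propositions~\ref{cover} and~\ref{psh}, $\psi$ is psh on $U^*$. By Lemma~\ref{lower} below and the extension results recalled in Section~2, it has a unique psh extension to $U$. By uniqueness, these local extensions define a semipositive metric $\psi$ of $J$ on $Y$, and $\mu=\eta+\psi$.

Propositions~\ref{cover} and~\ref{growth} give
\[
\psi(r,\dots,r)\ge-mN\log(-\log r)-C\qquad\text{for }0<r\le\tfrac12 .
\]
Dividing by $\log(mr^2)$ and letting $r\to0$, we see that the Lelong number of $\psi$ at the center of $U$ is zero. The center was an arbitrary point of $Y$.
\end{proof}

\begin{lemma}\label{lower}
The function $\psi|_{U^*}$ is bounded above near every point of $H$ outside a closed analytic set of codimension at least two in $U$.
\end{lemma}

\begin{proof}
It suffices to treat $H_1$. By \eqref{disc}, there is a prime divisor $E\subset f^{-1}(U)$ with $f(E)=H_1$ whose coefficient in $\Gamma$ is $1$. Let $E^\circ\subset E$ be the set of points at which $\Supp R\cup f^{-1}(H)$ is smooth and $f|_E:E\to H_1$ is a submersion. By Sard's theorem, $E\setminus E^\circ$ is a proper analytic subset of $E$, so its dimension is at most $n+m-2$.

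All fibers of $E\to H_1$ have dimension at least $n$. Hence $H_1\setminus f(E^\circ)$ is contained in the set of points over which $E\setminus E^\circ$ has a fiber of dimension at least $n$. By semicontinuity of fiber dimension and Remmert's proper mapping theorem, this set is analytic of dimension at most $m-2$.

Now let $x\in E^\circ$. Near $x$ there are coordinates $(z_0,w_2,\dots,w_m,z_1,\dots,z_n)$ with $w_1=z_0^\ell$ for some $\ell\ge1$ and $\Gamma=\divisor(z_0)$. On a small polydisc around $x$ we then have
\[
\abs{\Omega}^{2/k}\ge C^{-1}\,\abs{dz_1\wedge\dots\wedge dz_n\wedge f^*(dw/w)}^2 .
\]
For $w\in U^*$ close to $f(x)$, the fiber $X_w$ contains a copy of a fixed polydisc in the variables $z_1,\dots,z_n$. Integrating over it and using \eqref{norm}, we get a positive lower bound for $e^{-\psi}$ near $f(x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{fi}}]
Both $\alpha$ and $\abs{\Omega_0}^{2/k}$ have poles along $R$. Their ratio is positive and continuous on the compact set $f^{-1}(\overline U)$, so it lies between two positive constants. By \eqref{L2}, the same is true of the ratio $G$ of $f_*\alpha$ to $e^{-\mu}\abs{dw}^2$. Now \eqref{theta} follows from Theorem~\ref{main}.
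\end{proof}

\section{An example with a noneffective horizontal divisor}

Let $\beta$ be a singular volume form with poles along $R+\lceil-R_h\rceil$. If $R_h\ge0$, this divisor is $R$ and Theorem~\ref{fi} applies to $\beta$. In general, $f_*\beta$ need not be bounded above by any form of the shape \eqref{theta}.

\begin{example}\label{ex}
Let $F$ be a smooth projective threefold with trivial canonical bundle that contains a surface $P\cong\mathbb P^2$. For instance, divide $(\CC/\ZZ[e^{2\pi i/3}])^3$ by multiplication by $e^{2\pi i/3}$ and blow up the $27$ singular points. Put $Y=\CC^3$, $B=\{w_1=0\}$ and
\[
\Lambda=\{(w,x)\in Y\times P:\ w\text{ lies on the line }x\}\subset Y\times F .
\]
This is a submanifold of codimension $3$, and it is a section over $Y\setminus\{0\}$. Let $X_1$ be the blow-up of $Y\times F$ along $\Lambda$, with exceptional divisor $E_1$. Let $X\to X_1$ be a projective log resolution of $E_1\cup\{w_1=0\}$ that is an isomorphism wherever this divisor is already snc \cite{Sz94}. In particular it is an isomorphism over $Y\setminus\{0\}$.

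Let $f:X\to Y$ be the projection and $R=-K_{X/(Y\times F)}$. Then $K_X+R=f^*K_Y$ and $R_h=-2E$, where $E$ is the strict transform of $E_1$, while $R_v$ is exceptional over $X_1$. A fiber over $Y\setminus\{0\}$ is the blow-up of $F$ at one point, and $E$ cuts out its exceptional divisor. So Kawamata's condition holds, $B_R=0$, and $\beta$ has poles along $R_v$.

Choose local coordinates $(x_2,x_3,z)$ on $F$ such that $P=\{z=0\}$ is parametrized by $[1:x_2:x_3]$. Then $X_1$ has a chart $(w_1,z,x_2,x_3,v_2,v_3)$ on which $E_1=\{z=0\}$ and the map to $Y$ is
\[
(w_1,\ w_1x_2+zv_2,\ w_1x_3+zv_3).
\]
The resolution does not change this chart, so $\beta$ is positive and continuous on it. For a fixed small $\delta>0$, the set $\{\abs{w_1},\abs{z}<r,\ \abs{x_j},\abs{v_j}<\delta\}$ maps into the polydisc $U_r\subset Y$ of radius $r$. Hence, for small $r$,
\[
\int_{U_r}f_*\beta\ge C^{-1}r^4 .
\]
On the other hand, if a psh function $\psi$ has Lelong number zero at $0$, then $e^{-6\psi}$ is integrable near $0$ by Skoda's theorem \cite{Sk72}. H\"older's inequality gives $\int_{U_r}e^{-\psi}\abs{dw}^2\le Cr^5$. So no bound $f_*\beta\le Ce^{-\psi}\abs{dw}^2$ holds near $0$.
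\end{example}

\begin{remark}
In Step~3 of the proof of \cite[Thm.~1.2]{K19}, a section of $K_X+L+\OO(\lceil-R_h\rceil)$ coming from the direct image is treated as nowhere zero, although it vanishes along $\lceil-R_h\rceil$. The volume form integrated there thus has poles along $R$, in agreement with Theorem~\ref{fi}. The bound for the Ohsawa measure in \cite[Thm.~1.5]{K19} needs only the upper bound for $f_*\alpha$, and is unaffected.

One could also read \cite[Thm.~1.2(1)]{K19} as a comparison only on compact subsets of the set $Y_0$ of regular values. This weaker assertion says nothing about singular fibers, and Example~\ref{ex} does not contradict it. It follows from Theorem~\ref{fi} when $R_h\ge0$, and it is immediate near points of $Y_0$ over which $R_h$ is relatively snc. For noneffective $R_h$ we make no claim about $f_*\beta$ at the other points of $Y_0$.
\end{remark}

\end{document}
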